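\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\hat}{\widehat}

\title[A typical curve in the Cartan group is purely $C^1_H$-unrectifiable]{A typical unit speed curve in the Cartan group is purely unrectifiable by smooth horizontal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
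We give a short proof of the theorem of Speight and Zimmerman that the free Carnot group of step 3 with 2 generators contains a Lipschitz curve meeting every $C^1$ horizontal curve in a set of length zero. The proof uses one polynomial inequality and the Baire category theorem, and it shows that a typical unit speed horizontal curve has this property.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a metric space is \emph{1-rectifiable} if countably many Lipschitz images of subsets of $\bbR$ cover all of it except a set of $\cH^1$-measure zero. In Euclidean space one may use $C^1$ curves instead, because a Lipschitz curve agrees with a $C^1$ curve outside a set of arbitrarily small measure \cite[Theorem~3.1.16]{Fed69}.

In a Carnot group the natural smooth curves are the $C^1_H$ curves, those that are both $C^1$ and horizontal. The analogous approximation of Lipschitz curves by $C^1_H$ curves is called the $C^1_H$-Lusin property. It holds in the Heisenberg groups \cite{Spe16,Zim18}, in all step 2 groups \cite{LS16}, and in all pliable groups \cite{JS17}. Speight and Zimmerman \cite[Theorems~1.1 and~1.2]{SZ26a} showed that it fails completely in the Cartan group $\bbF$, the free Carnot group of step 3 with 2 generators. The purpose of this paper is to give a simpler proof of their result. We write $m$ for Lebesgue measure on $\bbR$.

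\begin{theorem}[Speight--Zimmerman]\label{t-main}
There is a $1$-Lipschitz curve $\gamma\colon[0,1]\to\bbF$ whose image has positive $\cH^1$-measure and is purely $C^1_H$ 1-unrectifiable. Moreover, $m\{t\in[0,1]:\gamma(t)=\Gamma(t)\}=0$ for each $C^1_H$ curve $\Gamma\colon[0,1]\to\bbF$.
\end{theorem}

We obtain this from a stronger statement. Identify the horizontal plane with $\bbC$, and consider the complete metric space
\[
\cU:=\{u\in L^1([0,1],\bbC): |u|=1\text{ almost everywhere}\}
\]
with the $L^1$ distance. For $u\in\cU$, let $\gamma_u$ be the horizontal curve in $\bbF$ that starts at the origin and has horizontal velocity $u$.

\begin{theorem}\label{t-typical}
There is a dense $G_\delta$ set $\cG\subset\cU$ such that
\[
m\{t\in[0,1]:\gamma_u(t)\in\Gamma([0,1])\}=0
\]
for all $u\in\cG$ and all $C^1_H$ curves $\Gamma\colon[0,1]\to\bbF$.
\end{theorem}

Let us recall the work on which this builds. The underlying obstruction is the rigidity of certain horizontal curves, studied by Bryant and Hsu \cite{BH93}. Speight \cite{Spe16} disproved the $C^1_H$-Lusin property in the Engel group using a curve whose last coordinate moves in a direction forbidden to nearby $C^1_H$ curves. In that group, however, each Lipschitz curve still agrees with some $C^1_H$ curve on a set of positive measure \cite{SZ25}. In $\bbF$, Bellettini and Le Donne \cite[Proposition~5.7]{BL21} found a polynomial inequality for the points reached by moving monotonically in one fixed direction. Antonelli and Merlo \cite{AM21} used it to build a Lipschitz image of a Cantor set that has positive length but meets every connected intrinsic Lipschitz graph over that direction in a null set. The curve of \cite{SZ26a} is the limit of an iteration that inserts small ``staircases'' into segments parallel to the coordinate axes. That result is transferred to all free Carnot groups of step at least 3 and rank at least 2 in \cite{SZ26b}.

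From \cite{Spe16,SZ26a} we take the idea of inserting small detours that move the third layer the wrong way. We detect these detours with a single polynomial $P$ on $\bbF\times\bbF$, which expresses the sign constraints of \cite[Lemma~3.5]{SZ26a} in a form that does not depend on a direction. It is nonnegative on pairs of points of a short regular $C^1_H$ arc (Corollary~\ref{c-tame}), and it is negative across a segment with small circles attached (Lemma~\ref{l-loops}). Negativity is an open condition, and circles can be attached to any polygon at little cost in $\cU$. Hence the Baire category theorem applies. Category arguments are a familiar source of irregular Lipschitz maps; see \cite{MM21} for one concerning Lusin approximation in $\bbR^n$.

In this way we need no iteration, no estimates for the Carnot--Carath\'eodory metric, and no analysis of a limit curve. Since we work with the image of $\Gamma$ throughout, we also avoid the reparameterization by Whitney's extension theorem in \cite[Section~5]{SZ26a}. Apart from Baire's theorem, the only tool is the area formula for real functions of one variable. Unlike the curve of \cite{SZ26a}, ours is not explicit.

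The paper has four more sections. Section~\ref{s-prelim} fixes notation and Section~\ref{s-sign} introduces $P$. Section~\ref{s-baire} gives the category argument, and Section~\ref{s-proofs} deduces both theorems.

\section{Preliminaries}\label{s-prelim}

\subsection{The Cartan group and its horizontal curves}
We use the coordinates of \cite[Section~5]{BL21} and \cite{SZ26a}. Thus $\bbF$ is $\bbR^5$ with a polynomial group law $*$ whose identity is $0$, and its horizontal layer is spanned by the left invariant vector fields
\[
X_1=\partial_1,\qquad X_2=\partial_2-x_1\partial_3+\tfrac12x_1^2\partial_4+x_1x_2\partial_5 .
\]
The projection $x\mapsto\hat x:=x_1+ix_2$ is a homomorphism from $\bbF$ to $(\bbC,+)$.

An absolutely continuous curve $\gamma\colon[a,b]\to\bbR^5$ is \emph{horizontal} if its velocity lies in the span of $X_1$ and $X_2$ almost everywhere. Equivalently,
\begin{equation}\label{e-lift}
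\gamma_3'=-\gamma_1\gamma_2',\qquad \gamma_4'=\tfrac12\gamma_1^2\gamma_2',\qquad \gamma_5'=\gamma_1\gamma_2\gamma_2'\qquad\text{almost everywhere.}
\end{equation}
Left translates of horizontal curves are horizontal. A horizontal curve is $C^1_H$ if it is $C^1$ as a map into $\bbR^5$.

For $u\in\cU$, the curve $\gamma_u\colon[0,1]\to\bbF$ is defined by $\gamma_u(0)=0$, $\hat\gamma_u'=u$, and \eqref{e-lift}. Each right hand side in \eqref{e-lift} is then a product of at most three factors bounded by $1$. Hence $\gamma_u$ takes values in $[-1,1]^5$, and changing one factor at a time gives
\begin{equation}\label{e-cont}
|(\gamma_u)_j(t)-(\gamma_w)_j(t)|\le 3\|u-w\|_{L^1}\qquad\text{for } u,w\in\cU,\ t\in[0,1],\ 1\le j\le5 .
\end{equation}

\subsection{Length and rectifiability}
The \emph{Carnot--Carath\'eodory metric} $d_c(p,q)$ is the infimum of $\int|\hat\gamma'|$ over all horizontal curves $\gamma$ from $p$ to $q$. Lipschitz conditions and $\cH^1$ in $\bbF$ refer to $d_c$. Directly from the definition, every $\gamma_u$ is $1$-Lipschitz, and so is the projection $x\mapsto\hat x$.

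\begin{definition}
We call $E\subset\bbF$ \emph{purely $C^1_H$ 1-unrectifiable} if no $C^1_H$ curve $\Gamma\colon[0,1]\to\bbF$ satisfies $\cH^1(E\cap\Gamma([0,1]))>0$.
\end{definition}

Let $f\colon[0,1]\to\bbR$ be Lipschitz and let $A\subset[0,1]$ be compact. The area formula \cite[Theorem~3.2.3]{Fed69} states that $\int_A|f'|=\int_\bbR\#(A\cap f^{-1}(y))\,dy$. Consequently,
\begin{equation}\label{e-area}
m(f(A))=0\quad\Longleftrightarrow\quad f'=0\text{ almost everywhere on }A.
\end{equation}

\section{A Sign Constraint on Horizontal Curves}\label{s-sign}

For $p,q\in\bbF$, write $x=p^{-1}*q$ and define
\[
P(p,q):=2x_2x_4-2x_1x_5+\tfrac13x_1^2x_2^2 .
\]
The function $P$ is continuous and left invariant, and $P(p,p)=0$. The next lemma relates it to the squared distance of a projected curve from its chord. For $v,z\in\bbC=\bbR^2$ we write $\det(v,z)=v_1z_2-v_2z_1$.

\begin{lemma}\label{l-identity}
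Let $\gamma$ be a horizontal curve, and let $s,t$ be points of its domain, in either order. Set $c:=\hat\gamma-\hat\gamma(s)$ and $v:=c(t)$. Then
\begin{equation}\label{e-identity}
P(\gamma(s),\gamma(t))\,v=\int_s^t\det(v,c(\tau))^2\,c'(\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
After a left translation we may assume $\gamma(s)=0$. Write $x=\gamma(t)$, so that $c=(\gamma_1,\gamma_2)$ and $v=(x_1,x_2)$. By \eqref{e-lift} and integration by parts,
\begin{align*}
\int_s^t c_2^2\,c'&=\left(x_1x_2^2-2x_5,\ \tfrac13x_2^3\right),\\
\int_s^t c_1c_2\,c'&=\left(\tfrac12x_1^2x_2-x_4,\ x_5\right),\\
\int_s^t c_1^2\,c'&=\left(\tfrac13x_1^3,\ 2x_4\right).
\end{align*}
Multiply these by $x_1^2$, $-2x_1x_2$, and $x_2^2$ respectively, and add. The left sides sum to $\int_s^t(x_1c_2-x_2c_1)^2c'$, and the right sides sum to $P(0,x)\,(x_1,x_2)$.
\end{proof}

\begin{definition}
A set $E\subset\bbF$ is \emph{tame} if it is compact and $P(p,q)\ge0$ for all $p,q\in E$.
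\end{definition}

\begin{corollary}\label{c-tame}
If $\Gamma\colon[a,b]\to\bbF$ is horizontal and $\Gamma_j$ is strictly monotone for some $j\in\{1,2\}$, then $\Gamma([a,b])$ is tame.
\end{corollary}

\begin{proof}
For $s\ne t$, the $j$th component of \eqref{e-identity} reads
\[
P(\Gamma(s),\Gamma(t))=\frac{\int_s^t\det(v,c)^2\,\Gamma_j'}{\int_s^t\Gamma_j'} .
\]
This is nonnegative because $\Gamma_j'$ does not change sign.
\end{proof}

The opposite sign occurs when the projected curve follows a line and occasionally runs around a circle tangent to that line.

\begin{lemma}\label{l-loops}
Fix $r>0$ and $\omega\in\bbC$ with $|\omega|=1$. Let $\gamma\colon[s,t]\to\bbF$ be horizontal, and suppose $[s,t]$ is divided into finitely many intervals of two types:
\begin{enumerate}
\item straight intervals, of total length $\lambda>0$, on which $\hat\gamma'=\omega$;
\item $k$ loop intervals of the form $[a,a+2\pi r]$, on which $\hat\gamma'(\tau)=\omega e^{i(\tau-a)/r}$.
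\end{enumerate}
Then $P(\gamma(s),\gamma(t))=-2\pi k\lambda r^3$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{l-identity}. Each loop projects to a closed circle. Hence $v=\lambda\omega$, and $c$ lies on the line $\bbR\omega$ outside the interiors of the loop intervals. So only the loops contribute to \eqref{e-identity}. On a loop interval, with $\theta=(\tau-a)/r$, we have
\[
c(\tau)=c(a)+r\omega\bigl(\sin\theta+i(1-\cos\theta)\bigr),\qquad \det(v,c(\tau))=\lambda r(1-\cos\theta).
\]
Taking the inner product of \eqref{e-identity} with $\omega$ gives
\[
\lambda P(\gamma(s),\gamma(t))=k\lambda^2r^3\int_0^{2\pi}(1-\cos\theta)^2\cos\theta\,d\theta=-2\pi k\lambda^2r^3 .\qedhere
\]
\end{proof}

\section{Typical Curves Avoid Tame Sets}\label{s-baire}

For $\varepsilon>0$, let $\cU_\varepsilon$ be the set of $u\in\cU$ such that $m(\gamma_u^{-1}(E))\le\varepsilon$ for every tame set $E$.

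\begin{proposition}\label{p-dense}
For each $\varepsilon>0$, the interior of $\cU_\varepsilon$ is dense in $\cU$.
\end{proposition}

\begin{proof}
Divide $[0,1]$ into $n$ equal intervals, called \emph{blocks}, and let $u_0\in\cU$ be constant on each block. As $n$ varies, such functions are dense in $\cU$. Indeed, any element of $\cU$ can be approximated in $L^1$ by complex step functions on equal partitions, and moving each value to a nearest point of the unit circle at most doubles the error. It therefore suffices to approximate $u_0$ by interior points of $\cU_\varepsilon$.

Fix an integer $N>\max\{2,3/\varepsilon\}$, and put $\delta:=1/(nN^2)$ and $r:=\delta/(2\pi)$. Divide each block into $N$ equal \emph{cells}. On each cell $[a,a+N\delta]$, define
\[
u(\tau):=\begin{cases}
u_0(\tau)\,e^{i(\tau-a)/r}&\text{if } a\le\tau\le a+\delta,\\
u_0(\tau)&\text{otherwise,}
\end{cases}
\]
and call $[a+2\delta,a+N\delta]$ the \emph{core} of the cell. There are $nN$ cells, so $u\in\cU$ satisfies $\|u-u_0\|_{L^1}\le2nN\delta=2/N$. Since $N$ can be arbitrarily large, it remains to show that $u$ is an interior point of $\cU_\varepsilon$.

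Suppose $s<t$ lie in different cores of the same block. Then $\gamma_u|_{[s,t]}$ is as in Lemma~\ref{l-loops} with $k\ge1$ and $\lambda\ge\delta$, so
\[
P(\gamma_u(s),\gamma_u(t))\le-2\pi\delta r^3 .
\]
By \eqref{e-cont} and the uniform continuity of $P$ on compact sets, $u$ has a neighborhood $W$ in $\cU$ such that $P(\gamma_w(s),\gamma_w(t))<0$ for all $w\in W$ and all such pairs $s<t$.

Now let $w\in W$ and let $E$ be tame. By the last inequality, $\gamma_w^{-1}(E)$ meets at most one core in each of the $n$ blocks. Each core has length less than $N\delta$, and the points lying in no core form a set of measure $2nN\delta$. Hence
\[
m(\gamma_w^{-1}(E))\le nN\delta+2nN\delta=3/N<\varepsilon .
\]
Thus $W\subset\cU_\varepsilon$.
\end{proof}

\section{Purely $C^1_H$ 1-Unrectifiable Curves}\label{s-proofs}

\begin{proof}[Proof of Theorem~\ref{t-typical}]
Let $\cG$ be the intersection of the interiors of the sets $\cU_{1/k}$ for $k\ge1$. By Proposition~\ref{p-dense} and the Baire category theorem, $\cG$ is a dense $G_\delta$ subset of $\cU$. Fix $u\in\cG$ and write $\gamma=\gamma_u$. Then $m(\gamma^{-1}(E))=0$ for every tame set $E$.

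Let $\Gamma\colon[0,1]\to\bbF$ be $C^1_H$, and consider the compact set
\[
Z:=\{t\in[0,1]:\Gamma_1'(t)=\Gamma_2'(t)=0\}.
\]
Since $\Gamma'$ is continuous, $[0,1]\setminus Z$ is covered by countably many compact intervals $I\subset[0,1]$, on each of which $\Gamma_1$ or $\Gamma_2$ is strictly monotone. Each $\Gamma(I)$ is tame by Corollary~\ref{c-tame}, so $m(\gamma^{-1}(\Gamma(I)))=0$.

It remains to show that the compact set $A:=\gamma^{-1}(\Gamma(Z))$ is null. For $j=1,2$, we have $\gamma_j(A)\subset\Gamma_j(Z)$, and $m(\Gamma_j(Z))=0$ by \eqref{e-area}. Applying \eqref{e-area} to $\gamma_j$ then gives $\gamma_j'=0$ almost everywhere on $A$. But $|\gamma_1'+i\gamma_2'|=|u|=1$ almost everywhere, so $m(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Choose $u\in\cG$ and let $\gamma=\gamma_u$. This curve is $1$-Lipschitz. Its projection $\hat\gamma$ is not constant, so $\cH^1(\gamma([0,1]))>0$. Given a $C^1_H$ curve $\Gamma\colon[0,1]\to\bbF$, the set $S:=\gamma^{-1}(\Gamma([0,1]))$ is null by Theorem~\ref{t-typical}. It contains every $t$ with $\gamma(t)=\Gamma(t)$, and
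\[
\cH^1\bigl(\gamma([0,1])\cap\Gamma([0,1])\bigr)=\cH^1(\gamma(S))\le m(S)=0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM21} G. Antonelli and A. Merlo, \emph{Unextendable intrinsic Lipschitz curves}, arXiv:2105.13873.

\bibitem{BL21} C. Bellettini and E. Le Donne, \emph{Sets with constant normal in Carnot groups: properties and examples}, Comment. Math. Helv. 96 (2021), 149--198.

\bibitem{BH93} R. L. Bryant and L. Hsu, \emph{Rigidity of integral curves of rank 2 distributions}, Invent. Math. 114 (1993), 435--461.

\bibitem{Fed69} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{JS17} N. Juillet and M. Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE 10 (2017), 1637--1661.

\bibitem{LS16} E. Le Donne and G. Speight, \emph{Lusin approximation for horizontal curves in step 2 Carnot groups}, Calc. Var. Partial Differential Equations 55 (2016), no.~5.

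\bibitem{MM21} A. Marchese and A. Merlo, \emph{Characterization of rectifiability via Lusin type approximation}, arXiv:2112.15376.

\bibitem{Spe16} G. Speight, \emph{Lusin approximation and horizontal curves in Carnot groups}, Rev. Mat. Iberoam. 32 (2016), 1423--1444.

\bibitem{SZ25} G. Speight and S. Zimmerman, \emph{Directional pliability, Whitney extension, and Lusin approximation for curves in Carnot groups}, arXiv:2505.14678.

\bibitem{SZ26a} G. Speight and S. Zimmerman, \emph{A Lipschitz curve in a Carnot group that is purely unrectifiable by smooth horizontal curves}, arXiv:2604.16618.

\bibitem{SZ26b} G. Speight and S. Zimmerman, \emph{Quotient maps, pliability, and Lusin approximation in Carnot groups}, arXiv:2611.31017.

\bibitem{Zim18} S. Zimmerman, \emph{The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group}, J. Geom. Anal. 28 (2018), 61--83.

\end{thebibliography}

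\end{document}
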